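\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bL}{\mathbf L}
\newcommand{\con}{\mathfrak c}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\FA}{\mathbf{FA}_{\aleph_1}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\bB}{\mathbb B}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
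\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\rest}{{\restriction}}
\newcommand{\val}[1]{\|#1\|}

\begin{document}

\title{Martin's Minimum for $\omega^\omega$--bounding forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is consistent with $\MA+\con=\aleph_2$ that the Forcing
Axiom fails for every $\baire$--bounding forcing notion adding a real which
is not generic for a Maharam algebra. For proper forcing notions the same is
consistent with an arbitrarily large continuum. No definability is assumed.
\end{abstract}

\maketitle

\section{Introduction}
For a forcing notion $\bP$, the axiom $\FA(\bP)$ says that any $\aleph_1$
dense subsets of $\bP$ are met by one directed set. Under $\MA+\neg{\rm CH}$
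it holds for every ccc forcing notion, and also for some that are far from
ccc, such as those of Laver and Miller \cite{JMSh,GJS}. A model of
\emph{Martin's Minimum} should satisfy $\MA+\neg{\rm CH}$ and as few other
instances of the Forcing Axiom as possible.

The first results dealt with single forcing notions. The axiom may fail under
$\MA+\neg{\rm CH}$ for the Silver forcing, by Stepr\=ans \cite[\S2]{CRSW},
and for the Sacks forcing, by Judah, Miller and Shelah \cite{JMSh} and by
Veli\v{c}kovi\'c \cite{Ve91}. The most general result known to us is due to
Bartoszy\'nski and Ros{\l}anowski \cite[Theorem 1.6]{BR}, who proposed the
general problem. For $\kappa=\kappa^{<\kappa}$ they found a ccc extension
satisfying $\MA+\con=\kappa$ in which $\FA$ fails throughout a class $\cK$,
made up of four types of $\baire$--bounding forcing notions with norms from
\cite{RoSh}. They asked whether $\cK$ can be replaced by the class of all
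nowhere ccc $\baire$--bounding forcing notions that are definable in a
suitable sense (snep) \cite[Problem 5.6(1)]{BR}. They also asked for one
combinatorial principle responsible for all the failures.

The first question needs a correction. The order
$([\omega]^\omega,\subseteq^*)$ is Borel, nowhere ccc and $\sigma$--closed,
so it is $\baire$--bounding and its Forcing Axiom is provable. One should
therefore ask about the \emph{reals} which a forcing notion adds. We answer
the question in this form, with no assumption on the definability, the size
or the shape of the forcing notion. In our models the Forcing Axiom holds for
a $\baire$--bounding forcing generated by a real (and proper, if
$\con>\aleph_2$) only when it is a literal instance of $\MA$ below some
condition.
\medskip

\noindent{\bf Notation}\quad Conditions are compared by the word
``stronger''. The Boolean completion of $\bP$ is $\RO(\bP)$, and conditions
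are identified with their images in it. Borel sets are identified with their
codes when we pass between models.

\begin{notation}
\begin{enumerate}
\item $\bK$ is the compact metrizable space of nonempty compact subsets of
$2^\omega$, with the Vietoris topology and a fixed countable basis.
Disjointness is an open relation on $\bK$. For $Y\subseteq2^\omega$ we let
$\bK(Y)=\{K\in\bK:K\subseteq Y\}$.
\item A subfamily of $\bK$ is \emph{linked} if any two of its members
intersect. It is \emph{$\sigma$--linked} (\emph{$\sigma$--disjoint}) if it is
a countable union of linked (pairwise disjoint) families.
\item A \emph{fan} is a subfamily of $\bK$ which is homeomorphic to
$2^\omega$ and has pairwise disjoint members.
\item $\FA(\bP)$ \emph{fails strongly} if there are $\aleph_1$ dense subsets
of $\bP$ such that no set of pairwise compatible conditions meets all of
them.
\end{enumerate}
\end{notation}

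\noindent{\bf Which reals are covered?}\quad A \emph{Maharam algebra} is a
complete Boolean algebra carrying a strictly positive continuous submeasure.
Measure algebras are examples, and so is the two-element algebra. Maharam
algebras are ccc and $\baire$--bounding.

\begin{definition}
Let $\dot r$ be a $\bP$--name for an element of $2^\omega$. For nonzero
$b\in\RO(\bP)$ let $\bB(\dot r,b)$ be the complete subalgebra of
$\RO(\bP)\rest b$ generated by the elements $b\wedge\val{\dot r(n)=1}$,
$n<\omega$.
\begin{enumerate}
\item $\dot r$ is \emph{nowhere Maharam} if no $\bB(\dot r,b)$ is a Maharam
algebra.
\item A Borel set $X$ is \emph{$p$--null} if $p\Vdash\dot r\notin X$, and
\emph{$p$--positive} otherwise.
\item $\dot r$ is \emph{perfectly split} if for every $p\in\bP$ there is a
fan of $p$--positive sets.
\end{enumerate}
\end{definition}

If $\dot r$ is perfectly split, then no $\bB(\dot r,b)$ is ccc, so $\dot r$
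is nowhere Maharam. Our main result is the following.

\begin{theorem}\label{main}
Assume that $\kappa=\kappa^{<\kappa}\geq\aleph_2$ and
$\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. Then some ccc forcing
notion of size $\kappa$ forces $\MA$, $\con=\kappa$, and the following. Let
$\bP$ be any $\baire$--bounding forcing notion with a nowhere Maharam name
for a real.
\begin{enumerate}
\item If $\kappa=\aleph_2$, then $\FA(\bP)$ fails strongly, and $\bP$ forces
that $\omega_1$ or $\omega_2$ is collapsed.
\item If $\bP$ is proper and $0^\#$ does not exist, then $\FA(\bP)$ fails
strongly.
\end{enumerate}
\end{theorem}

Over $\bL$ the theorem applies to every regular $\kappa\geq\aleph_2$ which is
not the successor of a cardinal of countable cofinality.

\begin{corollary}\label{char}
In the model of \ref{main}, let $\bP$ be $\baire$--bounding and let
$\RO(\bP)$ be countably generated. If $\kappa>\aleph_2$, assume also that
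$\bP$ is proper and $0^\#$ does not exist. The following are equivalent:
\begin{enumerate}
\item[(a)] $\FA(\bP)$ holds;
\item[(b)] $\RO(\bP)\rest b$ is ccc for some $b\neq0$;
\item[(c)] $\RO(\bP)\rest b$ is a Maharam algebra for some $b\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by $\MA$. If the values
$\val{\dot r(n)=1}$ generate $\RO(\bP)$, then
$\bB(\dot r,b)=\RO(\bP)\rest b$ for all $b$. So (a) implies (c) by
\ref{main}.
\end{proof}

For perfectly split names there is a shorter argument. It needs neither
bounding nor properness, works for every $\kappa$ considered in \cite{BR},
and supplies a principle of the kind requested there.

\begin{theorem}\label{fans}
Assume $\kappa=\kappa^{<\kappa}\geq\aleph_2$. Then some ccc forcing notion of
size $\kappa$ forces $\MA$, $\con=\kappa$ and
\begin{enumerate}
\item[$(\boxtimes)$] there is $\cZ\subseteq\bK$ which contains $\con$ members
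of every fan, and whose subfamilies of size less than $\con$ are
$\sigma$--disjoint.
\end{enumerate}
Moreover, if $(\boxtimes)+\neg{\rm CH}$ holds and $\bP$ has a perfectly split
name, then $\FA(\bP)$ fails strongly and
$\Vdash_\bP|\con^{\bV}|\leq\aleph_1$.
\end{theorem}

Here are some examples and comments.
\begin{enumerate}
\item The generic real of every $\bP\in\cK$ is perfectly split, when the
compact space in which it lies is embedded in $2^\omega$. Indeed, iterate the
splitting of \cite[Lemma 3.1]{BR} along $2^{<\omega}$. This gives a perfect
set of conditions, stronger than a given one, whose sets of branches are
pairwise disjoint. Thus both theorems apply to $\cK$, and \ref{fans} contains
the main theorem of \cite{BR}.
\item Corollary \ref{char} applies to the $\baire$--bounding forcing notions
$\bP_I$ of Borel sets positive for a $\sigma$--ideal $I$ on $2^\omega$ (see
\cite{Za}), whether or not $I$ is definable. If such a $\bP_I$ is nowhere ccc
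and its compact conditions form an analytic set, then its generic real is
perfectly split, by \ref{feng}, \ref{compact} and \ref{maharam} below.
\item The hypothesis on $0^\#$ cannot simply be deleted. G{\l}\'owczy\'nski
\cite{Gl} showed that if $\mu$ is measurable, then a ccc extension satisfying
$\MA+\con>\mu$ has a countably generated, ccc, $\baire$--bounding complete
algebra which is not Maharam (see also \cite[\S5.1]{BJP}). By the ccc, some
restriction of it satisfies \ref{char}(a) but not \ref{char}(c).
\item Under the P--ideal dichotomy, every \emph{ccc} $\baire$--bounding
complete algebra is Maharam \cite{BJP,Ve05}. Theorem \ref{main} reaches this
conclusion for reals from the Forcing Axiom instead of the ccc.
\end{enumerate}

\section{Narrow families of compact sets}
In this section we describe the ccc forcing notion which, apart from the
bookkeeping for $\MA$, is the only ingredient of our iteration. We use the
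open graph dichotomy for analytic sets, applied to the graph of disjointness.

\begin{theorem}[Feng \cite{Fe}]\label{feng}
An analytic subfamily of $\bK$ either is $\sigma$--linked or contains a fan.
\end{theorem}

\begin{definition}
A set \emph{blocks} a family $\cA\subseteq\bK$ if it meets every member of
$\cA$. Let $\Bl(\cA)$ be the family of all $K\in\bK$ which block $\cA$. A
family $\cC\subseteq\bK$ is \emph{narrow} if either
\begin{enumerate}
\item[(a)] $\cC$ is closed, linked and upward closed under inclusion, or
\item[(b)] $\cC=\Bl(\cA)$ for some fan $\cA$.
\end{enumerate}
A \emph{rank} is a function $h:\bK\longrightarrow\omega_1$ which is bounded
on every narrow family.
\end{definition}

Each $\Bl(\cA)$ is closed and upward closed. Each linked family is contained
in a narrow one: its closure is linked, and the upward closure of a closed
family is closed by compactness. Hence a rank is bounded on every
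$\sigma$--linked family. A narrow family is coded by a real, which describes
the closed family in case (a) and the fan in case (b). Being such a code, and
membership in the coded family, are absolute for transitive models.

The next lemma is a form of the rectangle refining property of Larson and
Todor\v{c}evi\'c \cite{LT}. It is the reason for including clause (b).

\begin{lemma}\label{rectangle}
Let $h$ be a rank and let $A,B\subseteq\omega_1$ be uncountable. Suppose that
$h$ is strictly increasing along each of the sequences
$\langle K_\alpha:\alpha\in A\rangle$ and $\langle L_\beta:\beta\in B\rangle$.
Then there are uncountable $A'\subseteq A$ and $B'\subseteq B$ such that
$K_\alpha\cap L_\beta=\emptyset$ for all $\alpha\in A'$, $\beta\in B'$.
\end{lemma}

\begin{proof}
Discarding countably many indices, we may assume that each neighbourhood of a
term of either sequence contains uncountably many terms of that sequence.

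Suppose that every $K_\alpha$ meets every $L_\beta$. Then every $K_\alpha$
blocks the closure $\cL$ of $\{L_\beta:\beta\in B\}$. As $h$ is unbounded on
$\cL$, this family is not $\sigma$--linked, so it contains a fan $\cA$. Now
$h$ is unbounded on the narrow family $\Bl(\cA)$, a contradiction.

So some $K_\alpha$ and $L_\beta$ are disjoint. Take a clopen set
$W\supseteq K_\alpha$ disjoint from $L_\beta$, and put
$A'=\{\xi\in A:K_\xi\subseteq W\}$,
$B'=\{\xi\in B:L_\xi\cap W=\emptyset\}$.
\end{proof}

\begin{definition}
For a rank $h$, the forcing notion $\bS_h$ consists of the finite partial
functions $s$ from $\bK$ to $\omega$ such that
\[s(K)=s(L)\ \ \&\ \ h(K)\neq h(L)\quad\Rightarrow\quad K\cap L=\emptyset.\]
It is ordered by extension.
\end{definition}

\begin{proposition}\label{ccc}
$\bS_h$ is ccc.
\end{proposition}

\begin{proof}
Let $s_\alpha\in\bS_h$ for $\alpha<\omega_1$. Passing to an uncountable
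subsequence, we may assume that $s_\alpha$ has domain
$\{K^\alpha_a:a<n\}$ and that the following hold.
\begin{enumerate}
\item[(i)] The colour $c_a=s_\alpha(K^\alpha_a)$ does not depend on $\alpha$.
\item[(ii)] There are pairwise disjoint basic open sets $O_a\subseteq\bK$
such that $K^\alpha_a\in O_a$ for all $\alpha$.
\item[(iii)] For each $a$, the sequence
$\langle h(K^\alpha_a):\alpha<\omega_1\rangle$ is either constant or strictly
increasing. In the second case we call $a$ \emph{moving}. All the values at
moving coordinates exceed all the constant values.
\item[(iv)] If $K^\alpha_a\cap K^\alpha_b=\emptyset$ for some $\alpha$, then
there is one clopen set which, for every $\alpha$, contains $K^\alpha_a$ and
misses $K^\alpha_b$.
\end{enumerate}
Apply \ref{rectangle} successively to all ordered pairs $(a,b)$ of moving
coordinates, including those with $a=b$. We get uncountable $A,B$ such that
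$K^\alpha_a\cap K^\beta_b=\emptyset$ whenever $\alpha\in A$, $\beta\in B$ and
$a,b$ are moving.

Take distinct $\alpha\in A$ and $\beta\in B$. By (i) and (ii),
$s_\alpha\cup s_\beta$ is a function. Suppose that $c_a=c_b$ and
$h(K^\alpha_a)\neq h(K^\beta_b)$. If $a$ and $b$ are both moving, then
$K^\alpha_a\cap K^\beta_b=\emptyset$ by the choice of $A,B$. Otherwise (iii)
gives $h(K^\alpha_a)\neq h(K^\alpha_b)$. Then
$K^\alpha_a\cap K^\alpha_b=\emptyset$, since $s_\alpha$ is a condition, and
(iv) gives $K^\alpha_a\cap K^\beta_b=\emptyset$. Thus $s_\alpha\cup s_\beta$
is a condition.
\end{proof}

Any $K$ can be put into the domain of a condition by giving it an unused
colour. So $\bS_h$ colours all of $\bK^{\bV}$ with countably many colours,
and intersecting sets of the same colour have the same rank.

\begin{conclusion}\label{sealed}
In $\bV^{\bS_h}$, and in any larger model with the same $\omega_1$, the rank
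$h$ is bounded on every linked subfamily of $\bK^{\bV}$.
\end{conclusion}

\section{How does a real escape the narrow families?}
We now show that, under $\MA$, a nowhere Maharam real lies in a ground model
compact set which avoids fewer than $\con$ prescribed narrow families. Since
$\bP$ is arbitrary, we have no fusion arguments at our disposal, and we use
$\MA$ in their place.

In this section $\dot r$ is a $\bP$--name for an element of $2^\omega$, and
$r$ is its value in a generic extension $\bV[G]$. The symbols $\bK$ and
$\con$ refer to $\bV$.

\begin{definition}
A \emph{$\bV$--measure} on $\lambda$ is a set
$U\subseteq\mathcal P(\lambda)^{\bV}$ such that $U$ contains no singleton
and, for each partition $\langle Y_n:n<\omega\rangle\in\bV$ of $\lambda$
(empty pieces are allowed), there is exactly one $n$ with $Y_n\in U$. Such a
$U$ is an ultrafilter on $\mathcal P(\lambda)^{\bV}$.

We call $\bP$ \emph{tame} if it is $\baire$--bounding and forces that
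\begin{enumerate}
\item[(a)] each countable subset of $\con$ is contained in a countable set of
$\bV$, and
\item[(b)] there is no $\bV$--measure on any $\lambda<\con$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{tame}
Assume $\MA$ and let $\bP$ be $\baire$--bounding. Then $\bP$ is tame if
either
\begin{enumerate}
\item $\con=\aleph_2$ and $\bP$ preserves $\omega_1$, or
\item $\bP$ is proper and $0^\#$ does not exist.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\omega_1$ is preserved. We begin with Ulam's argument.

\begin{claim}\label{ulam}
If $U\in\bV[G]$ is a $\bV$--measure on $\lambda$, then each
$f:\lambda\longrightarrow\omega_1$ from $\bV$ is constant on a set in $U$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise $\{\alpha:f(\alpha)>\xi\}\in U$ for all $\xi<\omega_1$. Fix in
$\bV$ injections $e_\beta:\beta\longrightarrow\omega$ for $\beta<\omega_1$.
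For each $\xi$ there is $n(\xi)<\omega$ such that
\[\{\alpha:f(\alpha)>\xi\ \&\ e_{f(\alpha)}(\xi)=n(\xi)\}\in U.\]
Any two of these sets intersect, so $\xi\mapsto n(\xi)$ is one-to-one. This
collapses $\omega_1$.
\end{proof}

(1) Clause (b) follows from \ref{ulam} with $f$ the identity. For (a), note
that $\bV$ has a $\leq^*$--increasing cofinal sequence of length $\omega_2$
in $\baire$. If $\omega_2^{\bV}$ had countable cofinality in $\bV[G]$, there
would be a dominating real. So each countable subset of $\omega_2^{\bV}$ is
contained in a set of $\bV$--cardinality $\aleph_1$. As $\omega_1$ is
preserved, it is contained in a countable set of $\bV$.

(2) By properness every countable subset of $\bV$ is covered by a countable
set of $\bV$, which gives (a). Suppose that $U$ is a $\bV$--measure on
$\lambda$. Form the ultrapower of $\bL$ by $U$, using the functions from
$\bV$.

We check that it is well founded. Otherwise there are ordinal valued
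$f_n\in\bV$ which decrease modulo $U$. Let $\cF\in\bV$ be a countable set of
ordinal valued functions on $\lambda$ containing all the $f_n$. For
$f\in\cF$ let $f^*(\alpha)<\omega_1$ be the order type of
$\{g(\alpha):g\in\cF,\ g(\alpha)<f(\alpha)\}$. The functions $f_n^*$ decrease
modulo $U$, and by \ref{ulam} each of them is constant modulo $U$. This is
impossible.

The ultrapower therefore yields an elementary embedding
$j:\bL\longrightarrow\bL$. It is not the identity, since the identity
function on $\lambda$ represents an ordinal outside its range. By Kunen's
theorem \cite[Theorem 21.1]{Ka}, $0^\#$ exists in $\bV[G]$. Set forcing
cannot add $0^\#$, so we have a contradiction.
\end{proof}

\begin{lemma}\label{compact}
Let $\bP$ be $\baire$--bounding. If $X\in\bV$ is a Borel set and $r\in X$,
then $r\in K\subseteq X$ for some $K\in\bK$. Consequently each $p$--positive
Borel set has a $p$--positive compact subset.
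\end{lemma}

\begin{proof}
The set $X$ is the projection of a closed set
$C\subseteq2^\omega\times\baire$ coded in $\bV$, and this remains true in
$\bV[G]$. Take $y$ with $(r,y)\in C$ and $g\in\bV$ with $y\leq g$. Let $K$ be
the projection of the compact set $\{(x,z)\in C:z\leq g\}$.
\end{proof}

\begin{lemma}\label{disjoint}
Assume $\MA$. Let $\bP$ be tame, let $\lambda<\con$, and let $F_\alpha\in\bK$
$(\alpha<\lambda)$ be pairwise disjoint. Then $\bP$ forces that $\dot r$
belongs to some $K\in\bK$ which meets at most one $F_\alpha$.
\end{lemma}

\begin{proof}
First, for each $Y\subseteq\lambda$ there is a Borel set $B_Y$ which contains
$F_\alpha$ for $\alpha\in Y$ and misses $F_\alpha$ for $\alpha\notin Y$. This
is a version of almost disjoint coding \cite{MS}. A condition is a pair
$(\sigma,a)$, where $\sigma$ is a finite sequence of clopen sets and
$a\subseteq\lambda\setminus Y$ is finite. A stronger condition enlarges $a$
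and appends to $\sigma$ sets disjoint from $\bigcup_{\beta\in a}F_\beta$.
This forcing is $\sigma$--centered. For $\alpha\in Y$ we can always append a
clopen superset of $F_\alpha$. So $\MA$ gives clopen sets $W_n$ such that
$F_\alpha\subseteq W_n$ for infinitely many $n$ if $\alpha\in Y$, and
$F_\alpha\cap W_n=\emptyset$ for almost all $n$ if $\alpha\notin Y$. Put
$B_Y=\bigcap_m\bigcup_{n\geq m}W_n$.

Suppose that the conclusion fails in $\bV[G]$. By \ref{compact}, every Borel
set from $\bV$ which contains $r$ meets at least two of the $F_\alpha$. Let
\[U=\{Y\in\mathcal P(\lambda)^{\bV}:r\in B_Y\}.\]
Since $B_{\{\alpha\}}$ meets only $F_\alpha$, there is no singleton in $U$.
Let $\langle Y_n:n<\omega\rangle\in\bV$ be a partition of $\lambda$. The
points which do not lie in $B_{Y_n}$ for exactly one $n$ form a Borel set
from $\bV$ which misses every $F_\alpha$. So $r$ is not such a point. Hence
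$U$ is a $\bV$--measure, contrary to tameness.
\end{proof}

We can now deal with narrow families of type (b).

\begin{lemma}\label{avoidfans}
Assume $\MA$. Let $\bP$ be tame, let $\lambda<\con$, and let $\cA^\alpha$
$(\alpha<\lambda)$ be fans. Then $\bP$ forces that $\dot r$ belongs to some
$K\in\bK$ which blocks no $\cA^\alpha$.
\end{lemma}

\begin{proof}
We first select one member from each fan.

\begin{claim}\label{select}
There are $F_\alpha\in\cA^\alpha$ and $n_\alpha<\omega$ such that
$F_\alpha\cap F_\beta=\emptyset$ whenever $\alpha\neq\beta$ and
$n_\alpha=n_\beta$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $x\mapsto A^\alpha_x$ be a homeomorphism of $2^\omega$ onto
$\cA^\alpha$. For $u\in2^{<\omega}$ the set
$A^\alpha[u]=\bigcup\{A^\alpha_x:u\subseteq x\}$ is compact, and
$A^\alpha[u^\frown0]$ is disjoint from $A^\alpha[u^\frown1]$. A condition
assigns pairs $(u_\alpha,n_\alpha)\in2^{<\omega}\times\omega$ to finitely
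many $\alpha<\lambda$, in such a way that
$A^\alpha[u_\alpha]\cap A^\beta[u_\beta]=\emptyset$ if $\alpha\neq\beta$ and
$n_\alpha=n_\beta$. A stronger condition has a larger domain, extends the
$u_\alpha$ and keeps the $n_\alpha$.

To verify the ccc, take uncountably many conditions. We may assume that their
domains $\{\alpha_0<\dots<\alpha_{k-1}\}$ form a $\Delta$--system whose root
occupies fixed positions, and that the pair $(u_a,n_a)$ in position $a$ is
the same for all of them. We may also assume that the same clopen sets
separate, in all of them,
\begin{itemize}
\item $A^{\alpha_a}[u_a]$ from $A^{\alpha_b}[u_b]$, for $a\neq b$ with
$n_a=n_b$, and
\item $A^{\alpha_a}[u_a{}^\frown0]$ from $A^{\alpha_a}[u_a{}^\frown1]$, for
all $a$.
\end{itemize}
Take two such conditions. Outside the root, append $0$ to the sequences of
the first and $1$ to the sequences of the second. The union of the results is
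a condition stronger than both.

Each $\alpha$ can be added to a domain with an unused $n_\alpha$. By $\MA$
there is a directed set whose domains cover $\lambda$. Let
$F_\alpha=A^\alpha_x$ for any $x$ extending all the $u_\alpha$ occurring in
it.
\end{proof}

Work in $\bV[G]$. By \ref{disjoint}, for each $n$ there is $K_n\in\bK$ which
contains $r$ and meets at most one $F_\alpha$ with $n_\alpha=n$. By tameness,
all the $K_n$ belong to some $\cL\subseteq\bK$ which lies in $\bV$ and is
countable there. Put
\[X=\bigcap_{n<\omega}\bigcup\{L\in\cL:L\text{ meets at most one }F_\alpha
\text{ with }n_\alpha=n\}.\]
This is a Borel set from $\bV$, it contains $r$, and the set
$a=\{\alpha:X\cap F_\alpha\neq\emptyset\}$ is countable in $\bV$.

Choose in $\bV$ distinct sets $A_{\alpha,k}\in\cA^\alpha$ for $\alpha\in a$
and $k<\omega$. For each $\alpha\in a$ there is at most one $k$ with
$r\in A_{\alpha,k}$. Since $\bP$ is $\baire$--bounding, there is
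$g:a\longrightarrow\omega$ in $\bV$ such that $r\notin A_{\alpha,g(\alpha)}$
for all $\alpha\in a$. The Borel set
$X\setminus\bigcup_{\alpha\in a}A_{\alpha,g(\alpha)}$ is in $\bV$, contains
$r$, and misses a member of every $\cA^\alpha$. Apply \ref{compact} to it.
\end{proof}

Narrow families of type (a) cannot always be avoided, as a random real shows.
We shall see that Maharam algebras are the only obstacle. We use the theorem
of Todor\v{c}evi\'c \cite{To04} that a complete Boolean algebra is Maharam if
and only if it is weakly distributive and satisfies the $\sigma$--finite
chain condition. In particular, a $\sigma$--linked $\baire$--bounding
complete algebra is Maharam.

\begin{lemma}\label{maharam}
Let $\bP$ be $\baire$--bounding and let $K_*\in\bK$ be $p$--positive. Suppose
that the $p$--positive compact subsets of $K_*$ form a $\sigma$--linked
family. Then $\bB(\dot r,b)$ is a Maharam algebra, where
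$b=p\wedge\val{\dot r\in K_*}$.
\end{lemma}

\begin{proof}
Write the family as $\bigcup_n\cE_n$, with each $\cE_n$ linked. Call a Borel
set $X\subseteq K_*$ \emph{$n$--good} if $X\setminus Z$ contains a member of
$\cE_n$ for every $p$--null Borel set $Z$. Each $p$--positive
$X\subseteq K_*$ is $n$--good for some $n$. Otherwise take a counterexample
$Z_n$ for each $n$; then $X\setminus\bigcup_nZ_n$ contradicts \ref{compact}.
If $X,X'$ are both $n$--good, then $Z=X\cap X'$ is $p$--positive, because
$X\setminus Z$ and $X'\setminus Z$ are disjoint and $\cE_n$ is linked.

Hence $\{b\wedge\val{\dot r\in X}:X\text{ Borel}\}$ is a $\sigma$--linked
subalgebra of $\RO(\bP)\rest b$. It is closed under countable suprema and
ccc, so it is a complete subalgebra, and it equals $\bB(\dot r,b)$. Being a
complete subalgebra, it is $\baire$--bounding. So it is Maharam.
\end{proof}

\begin{lemma}\label{avoidlinked}
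Assume $\MA$. Let $\bP$ be tame and let $\dot r$ be nowhere Maharam. Let
$\lambda<\con$ be infinite and let $\cC_\alpha\subseteq\bK$
$(\alpha<\lambda)$ be closed linked families. Then $\bP$ forces that $\dot r$
belongs to some $K\in\bK\setminus\bigcup_{\alpha<\lambda}\cC_\alpha$.
\end{lemma}

\begin{proof}
Suppose that $p$ forces the opposite. Below, ``null'' and ``positive'' refer
to $p$. Every positive compact set then lies in some $\cC_\alpha$. We shall
find a set $K_*$ as in \ref{maharam}, which will be a contradiction.

We build by recursion a family $\cF$ of pairwise disjoint null compact sets.
Let $Y$ be the complement of the union of the sets chosen so far. If there
are $\alpha<\lambda$, a basic open $O\subseteq\bK$ and a null $F\in\bK(Y)$
such that
\[\cC_\alpha\cap O\cap\bK(Y)\text{ is nonempty and is blocked by }F,\]
then we add one such $F$ to $\cF$. After this step the displayed family is
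empty, so no pair $(\alpha,O)$ is used twice. The recursion therefore stops,
with $|\cF|\leq\lambda$. From now on $Y=2^\omega\setminus\bigcup\cF$.

\begin{claim}\label{baire}
A nonempty relatively closed subspace $\cH$ of $\bK(Y)$ is not the union of
$\lambda$ sets nowhere dense in $\cH$.
\end{claim}

\begin{proof}[Proof of the claim]
The closure $\overline\cH$ of $\cH$ in $\bK$ is compact and metrizable, and
$\cH$ is the intersection of its dense open subsets
$\{K\in\overline\cH:K\cap F=\emptyset\}$ for $F\in\cF$. Sets nowhere dense in
$\cH$ are nowhere dense in $\overline\cH$. By $\MA$, $\overline\cH$ is not a
union of $\lambda$ nowhere dense sets.
\end{proof}

By \ref{disjoint}, $p$ forces that $\dot r$ lies in some $K\in\bK$ meeting at
most one $F\in\cF$. That $F$ is null, so we can get rid of it by intersecting
$K$ with a clopen neighbourhood of $\dot r$. Thus $Y$ has a positive compact
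subset, and we may fix $\alpha$ such that
\[\cE=\cC_\alpha\cap\bK(Y)\neq\emptyset.\]
Call $L\in\bK(Y)$ \emph{large} if it blocks $\cE\cap O$ for some basic open
$O$ which meets $\cE$. Large sets are positive, because the recursion has
stopped. All members of $\cE$ are large, because $\cE$ is linked.

\begin{claim}\label{large}
The family of large sets is $\sigma$--linked.
\end{claim}

\begin{proof}[Proof of the claim]
Fix a basic open $O$ meeting $\cE$. It is enough to show that
$\cH=\Bl(\cE\cap O)\cap\bK(Y)$ is $\sigma$--linked. Let $\cH'$ be what
remains of $\cH$ after removing all basic open sets whose intersection with
$\cH$ is $\sigma$--linked. The removed part is $\sigma$--linked, and $\cH'$
is relatively closed in $\bK(Y)$.

Suppose $\cH'\neq\emptyset$. Its members are positive, so it is covered by
the closed families $\cC_\beta$. By \ref{baire} there are $\beta$ and a basic
open $O'$ with $\emptyset\neq\cH'\cap O'\subseteq\cC_\beta$. Then
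$\cH\cap O'$ is $\sigma$--linked, so $O'$ was removed, a contradiction.
\end{proof}

For each $\beta<\lambda$ choose, if possible, a set
$L_\beta\in\cC_\beta\cap\bK(Y)$ which is not large. The family
$\{K\in\cE:K\cap L_\beta\neq\emptyset\}$ is then closed in $\cE$ and has
empty interior there. By \ref{baire} some $K_*\in\cE$ is disjoint from all
the chosen sets $L_\beta$. It is large, hence positive.

Let $L\subseteq K_*$ be compact and positive, say $L\in\cC_\beta$. If
$L_\beta$ had been chosen, it would meet $L$, since $\cC_\beta$ is linked. So
it was not chosen, which means that all members of $\cC_\beta\cap\bK(Y)$ are
large. In particular $L$ is large. By \ref{large}, $K_*$ satisfies the
hypothesis of \ref{maharam}.
\end{proof}

\begin{conclusion}\label{escape}
Assume $\MA$. Let $\bP$ be tame and let $\dot r$ be nowhere Maharam. Given
fewer than $\con$ narrow families, $\bP$ forces that $\dot r$ belongs to some
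$K\in\bK$ which lies in none of them.
\end{conclusion}

\begin{proof}
Intersect the sets given by \ref{avoidfans} and \ref{avoidlinked}, and recall
that narrow families are upward closed.
\end{proof}

\section{Proof of Theorem \ref{main}}
We build a finite support iteration $\langle\bR_\xi:\xi\leq\kappa\rangle$ of
ccc forcing notions of size less than $\kappa$. Write $\bV_\xi$ for the
extension by $\bR_\xi$. For $\xi<\kappa$, the forcing $\bR_\xi$ will have a
dense subset of size less than $\kappa$. By our assumption on $\kappa$, the
model $\bV_\xi$ then has fewer than $\kappa$ reals.

At stages whose cofinality is not $\omega_1$ we follow the usual bookkeeping
for $\MA$. At a stage $\delta$ of cofinality $\omega_1$ we fix an increasing
sequence $\langle\delta_i:i<\omega_1\rangle$ cofinal in $\delta$. Working in
$\bV_\delta$, we put
\[h_\delta(K)=\min\{i<\omega_1:K\text{ lies in a narrow family coded in }
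\bV_{\delta_i}\}.\]
Each real of $\bV_\delta$ belongs to some $\bV_{\delta_i}$, and each $K$ lies
in the narrow family $\{L:K\subseteq L\}$. So $h_\delta$ is defined on all of
$\bK^{\bV_\delta}$ and is a rank in $\bV_\delta$. We force with
$\bS_{h_\delta}$, which is ccc by \ref{ccc} and has size less than $\kappa$.

The final forcing is ccc and has a dense subset of size $\kappa$. The model
$\bW=\bV_\kappa$ satisfies $\MA+\con=\kappa$. Say that $K\in\bK^{\bW}$ is
\emph{$\gamma$--free} if it lies in no narrow family coded in $\bV_\gamma$.
Call $\langle\gamma_\alpha,K_\alpha:\alpha<\omega_1\rangle$ a \emph{bad
sequence} if $\gamma_\alpha<\kappa$, $K_\alpha\in\bK^{\bW}$ is
$\gamma_\alpha$--free, and
\[\gamma_\beta<\gamma_\alpha,\qquad K_\beta\in\bV_{\gamma_\alpha},\qquad
K_\beta\cap K_\alpha\neq\emptyset\qquad\text{for all }\beta<\alpha.\]

\begin{lemma}\label{bad}
In $\bW$, or in an extension of $\bW$ with the same $\omega_1$, the supremum
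$\delta$ of the ordinals of a bad sequence cannot be an ordinal of
$\bW$--cofinality $\omega_1$. In particular, $\bW$ has no bad sequence.
\end{lemma}

\begin{proof}
Suppose it is. Then $\delta<\kappa$, and the sets $K_\alpha$ form a linked
subfamily of $\bK^{\bV_\delta}$. If $\gamma_\alpha\geq\delta_i$, then
$h_\delta(K_\alpha)>i$. So $h_\delta$ is unbounded on this family, contrary
to \ref{sealed}.
\end{proof}

Now let $\bP\in\bW$ and $\dot r$ be as in (1) or (2) of the theorem, and let
$G\subseteq\bP$ be generic over $\bW$. There are two cases.
\smallskip

\noindent{\sc Case A}:\quad $\omega_1^{\bW}$ is countable in $\bW[G]$.\\
Choose an injection $e:\omega_1^{\bW}\longrightarrow\omega$ in $\bW[G]$.
\smallskip

\noindent{\sc Case B}:\quad $\omega_1^{\bW}$ is preserved.\\
Some $p\in G$ forces this. By \ref{tame}, the restriction of $\bP$ to
conditions stronger than $p$ is tame over $\bW$, and $\dot r$ is still
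nowhere Maharam for it. We construct a bad sequence in $\bW[G]$ with
$r\in K_\alpha$ for all $\alpha$. At step $\alpha$, use that $\kappa$ has
uncountable cofinality in $\bW[G]$, by tameness, to find
$\gamma_\alpha<\kappa$ such that $\gamma_\beta<\gamma_\alpha$ and
$K_\beta\in\bV_{\gamma_\alpha}$ for all $\beta<\alpha$. Fewer than
$\kappa=\con^{\bW}$ narrow families are coded in $\bV_{\gamma_\alpha}$. So
\ref{escape}, applied over $\bW$, gives a $\gamma_\alpha$--free set
$K_\alpha\ni r$.
\smallskip

Back in $\bW$, fix names $\dot e,\dot\gamma_\alpha,\dot K_\alpha$ for these
objects. For $\alpha<\omega_1$ let $D_\alpha$ be the dense set of conditions
which either force Case A and decide $\dot e(\alpha)$, or force Case B and
decide $\dot\gamma_\alpha$ and $\dot K_\alpha$.

Suppose that $q_\alpha\in D_\alpha$ $(\alpha<\omega_1)$ are pairwise
compatible. Then they all force the same case. In Case A the decided values
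give an injection of $\omega_1$ into $\omega$ in $\bW$. In Case B they give a
bad sequence in $\bW$, since each requirement on a bad sequence involves at
most two indices. Both are impossible, so $\FA(\bP)$ fails strongly.

Finally, let $\kappa=\aleph_2$ and suppose that Case B occurs. In $\bW[G]$
the ordinal $\delta=\sup_\alpha\gamma_\alpha$ has cofinality $\omega_1$. If
$\delta<\omega_2^{\bW}$, then its $\bW$--cofinality is also $\omega_1$,
contrary to \ref{bad}. Hence $\omega_2^{\bW}$ has cofinality $\omega_1$ in
$\bW[G]$, and so it is collapsed. This completes the proof of \ref{main}.
\qed

\section{Proof of Theorem \ref{fans}}
Here we choose compact sets by means of Cohen reals, as in \cite{BR}. Instead
of preserving the absence of uncountable linked subfamilies, we make every
initial segment of the chosen family $\sigma$--disjoint. The argument with
sections in \ref{sections} is the one familiar from the consistency proofs of
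open colouring axioms \cite{ARSh,To89}.

We build a finite support iteration of length $\kappa$, with intermediate
models $\bV_\xi$. By bookkeeping we list fans $\cA_\xi$, coded in $\bV_\xi$,
so that every fan of $\bV_\kappa$ is listed $\kappa$ times. Suppose that
$Z_\eta\in\bK$ has been chosen for $\eta<\xi$. Stage $\xi$ has three steps.
\begin{enumerate}
\item[(i)] Force with the set $\bS_\xi$ of finite partial functions $s$ from
$\xi$ to $\omega$ such that $Z_\eta\cap Z_\zeta=\emptyset$ whenever
$\eta\neq\zeta$ and $s(\eta)=s(\zeta)$. This makes $\{Z_\eta:\eta<\xi\}$
$\sigma$--disjoint.
\item[(ii)] Force with the ccc forcing notion of size less than $\kappa$
supplied by the bookkeeping for $\MA$.
\item[(iii)] Add a Cohen real, and use it to choose
$Z_\xi\in\cA_\xi\setminus\bV_\xi$.
\end{enumerate}
We prove by induction on $\xi$ that $\bS_\xi$ is ccc in $\bV_\xi$. Say that
two tuples in $\bK^m$ are \emph{apart} if they are disjoint in every
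coordinate. This is an open relation.

\begin{lemma}\label{sections}
Let $m\geq1$ and $\gamma\leq\eta_0<\dots<\eta_{m-1}<\xi$. If a closed set
$\cH\subseteq\bK^m$ is coded in $\bV_\gamma$ and contains
$(Z_{\eta_0},\dots,Z_{\eta_{m-1}})$, then it contains two tuples which are
apart.
\end{lemma}

\begin{proof}
Let $m=1$. If $\cH$ is linked, then $Z_{\eta_0}$ is the only member of the
closed set $\cH\cap\cA_{\eta_0}$, which is coded in $\bV_{\eta_0}$. By
absoluteness $Z_{\eta_0}\in\bV_{\eta_0}$, a contradiction.

Let $m>1$. The section of $\cH$ at $(Z_{\eta_0},\dots,Z_{\eta_{m-2}})$ is
coded in $\bV_{\eta_{m-1}}$ and contains $Z_{\eta_{m-1}}$. By the case $m=1$
there is a clopen $W\subseteq2^\omega$ such that this section has a member
inside $W$ and a member disjoint from $W$. The set of all $(m-1)$--tuples
whose sections have this property is closed, by compactness, and is coded in
$\bV_\gamma$. By induction it contains two tuples which are apart. Extend one
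of them by a set inside $W$ and the other by a set disjoint from $W$.
\end{proof}

Work in $\bV_\xi$, and let $s_\alpha\in\bS_\xi$ $(\alpha<\omega_1)$ have
domains $\{\eta^\alpha_0<\dots<\eta^\alpha_{n-1}\}$. We may assume that the
domains form a $\Delta$--system whose root occupies fixed positions, and that
$\eta^\alpha_a$ increases with $\alpha$ in every other position $a$. We may
also assume that the colour in each position is fixed, and that the sets in
two different positions of the same colour are separated by a fixed clopen
set. It is then enough to find $\alpha\neq\beta$ such that
$Z_{\eta^\alpha_a}\cap Z_{\eta^\beta_a}=\emptyset$ for all positions $a$
outside the root.

Call such a position \emph{low} if $\sup_\alpha\eta^\alpha_a<\xi$, and
\emph{high} otherwise. By step (i) at earlier stages, we can thin out so that
in each low position the sets are pairwise disjoint. If there are no high
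positions, we are done. Otherwise $\xi$ has cofinality $\omega_1$. Let $\cH$
be the closure of the set of tuples
$(Z_{\eta^\alpha_a}:a\text{ high})$, $\alpha<\omega_1$. It is coded in
$\bV_\gamma$ for some $\gamma<\xi$, and for large $\alpha$ all the high
$\eta^\alpha_a$ exceed $\gamma$. By \ref{sections}, two tuples in $\cH$ are
apart. By openness so are two of the original tuples. Thus $\bS_\xi$ is ccc.

The iteration is therefore ccc, has a dense subset of size $\kappa$, and
forces $\MA+\con=\kappa$. The sets $Z_\xi$ are pairwise distinct, and
$\cZ=\{Z_\xi:\xi<\kappa\}$ witnesses $(\boxtimes)$.

It remains to derive the consequences of $(\boxtimes)+\neg{\rm CH}$. There
are $\con$ fans, so by a recursion of length $\con$ we can choose pairwise
disjoint families $\cZ_\nu\subseteq\cZ$ $(\nu<\con)$, each of which has a
member in every fan. If $\dot r$ is a perfectly split $\bP$--name, then the
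sets
\[D_\nu=\{q\in\bP:q\Vdash\dot r\in Z\text{ for some }Z\in\cZ_\nu\}\]
are dense. Pairwise compatible conditions $q_\nu\in D_\nu$ $(\nu<\omega_1)$
would give a linked subfamily of $\cZ$ of size $\aleph_1<\con$. Such a family
is not $\sigma$--disjoint, so $\FA(\bP)$ fails strongly.

Lastly, well-order $\cZ$ in type $\con$. In a generic extension by $\bP$, the
family $\{Z\in\cZ:r\in Z\}$ has countable intersection with each proper
initial segment of $\cZ$, so its size is at most $\aleph_1$. It meets every
$\cZ_\nu$. Hence $|\con^{\bV}|\leq\aleph_1$. \qed

\section{Open problems}
For $\con=\aleph_2$, Theorem \ref{main} covers all $\baire$--bounding forcing
notions. For a larger continuum we used properness, but only through
\ref{tame}, and we do not know whether it is needed.

\begin{problem}
Is $\MA+\con>\aleph_2$ consistent with the failure of $\FA(\bP)$ for all
$\baire$--bounding $\bP$, proper or not, which have a nowhere Maharam name?
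\end{problem}

The assumption $\lambda^{\aleph_0}<\kappa$ keeps the number of narrow
families in each intermediate model below $\kappa$. Theorem \ref{fans} does
not need it, but applies only to perfectly split names.

\begin{problem}
Is the conclusion of \ref{main}(2) consistent with
$\MA+\con=\aleph_{\omega+1}$?
\end{problem}

G{\l}\'owczy\'nski's algebra is ccc. So it leaves room for a weaker theorem
in the presence of large cardinals.

\begin{problem}
Can the hypothesis on $0^\#$ be removed from \ref{main}(2) if we assume that
no $\bB(\dot r,b)$ is ccc?
\end{problem}

Among forcing notions adding unbounded reals both behaviours occur. The
Forcing Axiom for the Miller forcing follows from $\MA+\neg{\rm CH}$, while
the one for the product of the Sacks and Cohen forcings fails under
$(\boxtimes)+\neg{\rm CH}$.

\begin{problem}
Characterize the definable proper forcing notions $\bP_I$ for which
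$\MA+\neg{\rm CH}$ implies $\FA(\bP_I)$. Can the axiom fail for all the
others in one model of $\MA+\neg{\rm CH}$?
\end{problem}

\end{document}
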